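\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sat}{\textup{sat}}
\newcommand{\poly}{\textup{poly}}
\newcommand{\PPSZ}{\textup{PPSZ}}

\begin{document}
\title{A Simpler Approximation Algorithm for $\#k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Thurley's theorem on approximating
the number of solutions of a $k$-CNF formula. The original proof calls a fast
$k$-SAT algorithm at every node of a search tree, and so depends on the
analysis of the PPSZ algorithm for formulas with several solutions. We need
neither the tree nor that analysis. A short induction shows that repeated runs
of PPSZ hit every cluster of solutions, and the remaining solutions are then
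found by flipping a few bits at a time. This gives Thurley's bound for every
$k\ge3$, with some room to spare: the base of the running time drops from
$1.5366$ to $1.504$ for $3$-CNF input and from $1.6155$ to $1.591$ for
$4$-CNF input.
\end{abstract}

\section{Introduction}
Exponential time algorithms for deciding and for counting the solutions of
$k$-CNF formulas have been studied for decades. Worst case bounds for
\emph{approximate} counting came later. In 2011 Thurley~\cite{Thu12} gave a
randomized approximation scheme for $\#k$-SAT, $k\ge3$, which on $n$ variables
and with error tolerance $\epsilon$ takes time
\begin{equation}\label{eq:thurley}
\epsilon^{-2}\cdot 2^{\frac{k-1}{k-1+\mu_k}\,n+o(n)},
\qquad\text{where}\quad
\mu_k=\sum_{j=1}^\infty\frac{1}{j\,(j+\frac1{k-1})}.
\end{equation}
It lists the solutions when they are few and samples when they are many.
Schmitt and Wanka~\cite{SW13} refined the scheme by means of independent
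subformulas and reached the bases $1.51426$ for $k=3$ and $1.60816$ for $k=4$.
Clinch, Gaspers, Mackenzie and Wang~\cite{CGMW26} use listing and sampling for
several other counting problems.

The difficulty of Thurley's theorem lies in a subroutine. An approximation
scheme decides satisfiability, and for large $k$ the
bound~\eqref{eq:thurley} saves asymptotically as much in the exponent as the
PPSZ algorithm of Paturi, Pudl\'ak, Saks and Zane~\cite{PPSZ05}. Thurley
imports the running time of that algorithm, whose analysis has two parts. The
first estimates how often the value of a variable can be inferred, and it
settles the case of a unique solution. The second, and harder, extends the
bound to arbitrary formulas. This was done in~\cite{PPSZ05} for $k\ge5$, using
a partition into subcubes, and by Hertli~\cite{Her14} for $k=3,4$, using a cost
function. Scheder and Steinberger~\cite{SS17} simplified Hertli's analysis to a
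comparison of PPSZ with an auxiliary distribution on solutions and variable
orders.

Very recently, refutations of the Exponential Time Hypothesis have been
announced~\cite{Ope26,Cla26,MP26}. The first two are reported to solve
$\#k$-SAT exactly in time $2^{o(n)}$, in the case of~\cite{Cla26} by
sparsification together with a recursive algorithm for sparse formulas
(see~\cite{KPSXZ26,Maj26}). Asymptotically this would supersede all running
times in this paper, whose concern is the simplicity of the proof. We know
these three preprints only at second hand, so we make no detailed comparison
with them, and we use nothing from them.

\subsection{Contributions}
We prove~\eqref{eq:thurley} for all $k\ge3$ from first principles. The only
results we quote are the inequalities of Chebyshev, Jensen and Harris. The
general statement is Theorem~\ref{thm:main}, and its first two cases read as
follows.

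\begin{thm}\label{thm:popular}
$\#3$-SAT and $\#4$-SAT have randomized approximation schemes with running
times $O(\epsilon^{-2}\cdot1.504^n)$ and $O(\epsilon^{-2}\cdot1.591^n)$,
respectively.
\end{thm}

We keep Thurley's division into few and many solutions, but list the solutions
differently. Join two solutions if their Hamming distance is at most a suitable
constant, and call the connected components \emph{clusters}. Given one member
of a cluster, we can list the others in polynomial time each. So it suffices to
hit every cluster once. If the members of a cluster disagree on many variables,
then setting a random variable is unlikely to lose the cluster. If they agree
on most variables, then PPSZ infers these just as it would for a unique
solution, since it never notices the distant solutions in other clusters.

This case distinction, Lemma~\ref{lem:hit}, replaces the whole second part of
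the PPSZ analysis, for all $k$ at once. It would be too weak for Thurley's
search tree, where the cost of a SAT call is multiplied by a power of the number
of solutions. It suffices here because the two are \emph{added}. The search
tree, its recurrence and the optimization of the cutoff disappear as well.

\paragraph*{Remark.}
Several ingredients are borrowed. Lemmas~\ref{lem:refute} and~\ref{lem:integral}
are the first part of the analysis in~\cite{PPSZ05}, where it is also observed
that only nearby solutions matter. We prove them in full, with a direct
induction in place of critical clause trees. Inference from small sets of
clauses follows~\cite{Her14}. The case distinction on the number of variables
on which \emph{all} solutions agree is due to Hertli, Moser and
Scheder~\cite[Theorem~1]{HMS11}, who use it to find one solution. What we
believe to be new is to apply it to each cluster separately, and thereby to
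find all solutions.

\section{Preliminaries}
Throughout, $k\ge3$ is fixed. A $k$-CNF formula $F$ is a set of clauses, each
with at most $k$ literals on distinct variables, over a specified set of $n$
variables. Not every variable has to occur, and the empty clause is allowed. We
write $\sat(F)$ for the set of solutions and $\#F$ for their number. A
\emph{randomized approximation scheme} receives $F$ and a positive integer
$\epsilon^{-1}$, and with probability at least $3/4$ returns a number between
$e^{-\epsilon}\#F$ and $e^{\epsilon}\#F$.

The formula $F|_{x=a}$, over the other $n-1$ variables, arises by deleting the
clauses satisfied by $x=a$ and removing the falsified literal from the rest.
Any formula obtained from $F$ by zero or more such steps is a \emph{residual
formula} of $F$. We call a formula \emph{$h$-refutable} if it contains an
unsatisfiable set of at most $k^h$ clauses. This property passes to residual
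formulas, and for constant $h$ it can be tested in polynomial time.

An \emph{$r$-random} subset $R$ of a finite set contains each element
independently with probability $r$. An event is \emph{increasing} if it remains
true when elements are added to $R$.

\begin{fact}[Harris' inequality~\cite{Har60}]
Increasing events $E_1,\dots,E_m$ of an $r$-random set satisfy
$\Pr[E_1\cap\dots\cap E_m]\ge\Pr[E_1]\cdots\Pr[E_m]$.
\end{fact}

Finally, we put $\theta=1/(k-1)$ and
\[
\sigma_k=\frac{\mu_k}{k-1}=\sum_{j=1}^\infty\Bigl(\frac1j-\frac1{j+\theta}\Bigr).
\]
Since $0<\theta<1$, we have $0<\sigma_k<1$.

\section{The Algorithm}
Here is the result for general $k$.

\begin{thm}\label{thm:main}
Let $k\ge3$, and let $c>\sqrt2$ satisfy
\begin{equation}\label{eq:c}
\log_2c+\sigma_k\,(2-2/c)>1.
\end{equation}
Then $\#k$-SAT has a randomized approximation scheme with running time
$O(\epsilon^{-2}c^n)$. In particular, this holds for
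$c=2^{(k-1)/(k-1+\mu_k)}$.
\end{thm}

Both conditions on $c$ survive a slight decrease of $c$. We may therefore fix a
rational $c$ satisfying them, and ignore factors polynomial in $n$.

\subsection{Formulas with few solutions}
The goal of this section is the following listing algorithm.

\begin{lemma}\label{lem:few}
There is an algorithm which, given a $k$-CNF formula $F$ and a positive integer
$N$, outputs a list of distinct solutions in time $(c^n+N)\,\poly(n)$. With
probability at least $7/8$ the list has length $\min\{\#F,N\}$.
\end{lemma}

We first show that a wrong value for a variable is often easy to refute. For
$r\in[0,1]$ let
\[
p_0(r)=0,\qquad p_h(r)=\bigl(r+(1-r)\,p_{h-1}(r)\bigr)^{k-1},\qquad
s_h=\int_0^1p_h(r)\,dr .
\]
Given a solution $\alpha$ of $F$ and a residual formula $G$, we write $G[R]$ for
the result of setting the variables in $R$ to their values under $\alpha$.

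\begin{lemma}\label{lem:refute}
Let $\alpha$ be a solution of a $k$-CNF formula $F$. Let $G$ be a residual
formula of $F$, each of whose solutions differs from $\alpha$ in at least $h$
variables of $G$. If $R$ is an $r$-random set of variables of $G$, then $G[R]$
is $h$-refutable with probability at least $p_h(r)$.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. If $h\ge1$, then $\alpha$
violates some clause $C$ of $G$. As $\alpha$ satisfies $F$, this clause has been
shortened, so it has at most $k-1$ literals.

For a variable $y$ of $C$ put $G_y=G|_{y=1-\alpha(y)}$, and let $E_y$ be the
event that
\[
y\in R\qquad\text{or}\qquad G_y[R\setminus\{y\}]\text{ is $(h-1)$-refutable.}
\]
The two alternatives are independent, and $G_y$ satisfies the hypothesis with
$h-1$ in place of $h$. Hence $\Pr[E_y]\ge r+(1-r)p_{h-1}(r)$. The events $E_y$
are increasing, so by Harris' inequality they all occur with probability at
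least $p_h(r)$.

Suppose they do. To satisfy what remains of $C$ in $G[R]$, one must set
$y=1-\alpha(y)$ for some variable $y\notin R$ of $C$. By $E_y$, each such choice
is ruled out by at most $k^{h-1}$ clauses of $G[R]$. Altogether we have an
unsatisfiable set of at most $1+(k-1)k^{h-1}\le k^h$ clauses.
\end{proof}

\begin{lemma}\label{lem:integral}
$\lim_{h\to\infty}s_h\ge\sigma_k$.
\end{lemma}

\begin{proof}
The map $z\mapsto(r+(1-r)z)^{k-1}$ of $[0,1]$ into itself is continuous and
non-decreasing. So $p_h(r)$ increases to a fixed point $p=p(r)$, which satisfies
$1-p^\theta=(1-r)(1-p)$. For $0\le z<1$ let $g(z)=(1-z^\theta)/(1-z)$. This is
the slope of a chord of the concave function $z^\theta$, so $g$ is positive and
decreases from $g(0)=1$. If $p(r)\le z$, then $1-r=g(p(r))\ge g(z)$. Thus
$p(r)>z$ for all $r$ in the interval $(1-g(z),1]$, whose length is $g(z)$. By
monotone convergence,
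\[
\lim_{h\to\infty}s_h=\int_0^1p(r)\,dr\ \ge\ \int_0^1g(z)\,dz
=\sum_{j=1}^\infty\int_0^1\bigl(z^{j-1}-z^{j-1+\theta}\bigr)\,dz=\sigma_k.
\qedhere
\]
\end{proof}

By~\eqref{eq:c} we can now fix a constant $d$ such that
\begin{equation}\label{eq:d}
\log_2c+s_d\,(2-2/c)\ge1.
\end{equation}
The polynomial time procedure $\PPSZ(F)$ picks a variable $x$ uniformly at
random. If exactly one value $a$ makes $F|_{x=a}$ $d$-refutable, it sets $x$ to
the other value, and we say that $x$ is \emph{forced}. Otherwise it sets $x$ by
a fair coin. It continues in the same way on the residual formula until all
variables are set, and returns the assignment. Note that a forced value agrees
with every solution of the current formula.

Call a set $S\subseteq\sat(F)$ \emph{closed} if every solution within Hamming
distance $d$ of a member of $S$ is itself in $S$. The next lemma is the heart
of the proof.

\begin{lemma}\label{lem:hit}
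If $S$ is a non-empty closed set of solutions of a $k$-CNF formula $F$ on $n$
variables, then $\Pr[\PPSZ(F)\in S]\ge c^{-n}$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Call a variable
\emph{frozen} if all members of $S$ agree on it, and let $f$ be the fraction of
variables that are frozen.

\smallskip\noindent\emph{Case $f\le2-2/c$.}
Consider the first step $x=a$ of the procedure. It agrees with some member of
$S$ with certainty if $x$ is not frozen, and with probability at least $1/2$ if
$x$ is frozen. Overall this happens with probability at least $1-f/2\ge1/c$. The
members of $S$ with $x=a$ then give a non-empty closed set of solutions of
$F|_{x=a}$, which by induction is hit with probability at least $c^{-(n-1)}$.

\smallskip\noindent\emph{Case $f>2-2/c$.}
Fix any $\alpha\in S$. Draw the order of the variables in advance, by sorting
independent uniform times $t_x\in[0,1]$. Let $X$ be the number of variables that
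are forced when all earlier variables have their values under $\alpha$. Given
the order, the output is $\alpha$ with probability $2^{X-n}$.

Let $x$ be frozen. A solution that disagrees with $\alpha$ on $x$ lies outside
$S$, so its distance from $\alpha$ exceeds $d$. Hence Lemma~\ref{lem:refute}
applies to $G=F|_{x=1-\alpha(x)}$ with $h=d$. Given $t_x=r$, the variables
preceding $x$ form an $r$-random set $R$. If $G[R]$ is $d$-refutable then $x$
counts towards $X$, because the value $\alpha(x)$ leaves a satisfiable formula.
Integrating over $r$, we see that $x$ counts with probability at least $s_d$.
So $\E[X]\ge s_dfn$, and Jensen's inequality and~\eqref{eq:d} give
\[
\Pr[\PPSZ(F)=\alpha]=\E\bigl[2^{X-n}\bigr]\ge2^{(s_df-1)n}\ge c^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Consider the graph on $\sat(F)$ that joins solutions at distance at most $d$.
Its connected components, the clusters, are closed sets.

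\paragraph*{The algorithm.}
Run $\PPSZ(F)$ independently $(n+3)\lceil c^n\rceil$ times. Perform a breadth
first search of the graph, starting from all solutions obtained. Stop when $N$
solutions have been listed or the search is exhausted.

\paragraph*{Time.}
The neighbors of a solution are found by testing $O(n^d)$ assignments. Keeping
the listed solutions in a trie, we spend polynomial time per run and per listed
solution.

\paragraph*{Correctness.}
By Lemma~\ref{lem:hit}, a given cluster is missed by all runs with probability
at most $e^{-(n+3)}$. There are at most $2^n$ clusters, so with probability at
least $1-e^{-3}>7/8$ all of them are hit. Every solution is then reachable by
the search.
\end{proof}

\subsection{Formulas with many solutions}
Here we use the usual sampling estimate, as in~\cite{Thu12}. Suppose that
$\#F\ge N\ge2^{n/2}$. Draw $M=32\epsilon^{-2}N$ independent uniform assignments,
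and let $Z$ of them be solutions. Then $\E[Z]=M\cdot\#F/2^n\ge32\epsilon^{-2}$,
and the variance of $Z$ is at most $\E[Z]$. Chebyshev's inequality gives
\[
\Pr\Bigl[\,\bigl|Z-\E[Z]\bigr|>\tfrac\epsilon2\,\E[Z]\Bigr]
\le\frac{4}{\epsilon^2\,\E[Z]}\le\frac18 .
\]
As $e^{-\epsilon}\le1-\epsilon/2$ and $1+\epsilon/2\le e^\epsilon$ for
$0<\epsilon\le1$, we have shown the following.

\begin{lemma}\label{lem:many}
If $\#F\ge N\ge2^{n/2}$, then with probability at least $7/8$ the number
$2^nZ/M$ is within a factor $e^\epsilon$ of $\#F$. It is computed in time
$\epsilon^{-2}N\,\poly(n)$.
\end{lemma}

\subsection{Combining the algorithms}
To prove Theorem~\ref{thm:main}, run the algorithm of Lemma~\ref{lem:few} with
$N=\lceil c^n\rceil\ge2^{n/2}$. If it lists fewer than $N$ solutions, output
their number. Otherwise $\#F\ge N$ is certain, and we output the estimate of
Lemma~\ref{lem:many}. The probability of failure is at most $1/8+1/8$, and the
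time is $\epsilon^{-2}c^n\,\poly(n)$. It remains to check the particular values
of $c$.

\paragraph{Thurley's bound, for all $k\ge3$.}
Let $c=2^\beta$ with $\beta=\frac{k-1}{k-1+\mu_k}=\frac1{1+\sigma_k}$. Then
$1/2<\beta<1$, so $c>\sqrt2$. Since $2^u<1+u$ for $0<u<1$, we have
$2/c=2^{1-\beta}<2-\beta$. Therefore
\[
\log_2c+\sigma_k\,(2-2/c)>\beta+\sigma_k\beta=1 .
\]
This completes the proof of Theorem~\ref{thm:main}, and with it
of~\eqref{eq:thurley}.\qed

\paragraph{The cases $k=3$ and $k=4$.}
We have $\sigma_3=2-2\ln2>0.6137$ and
$\sigma_4=3-\frac{\pi}{2\sqrt3}-\frac32\ln3>0.4451$. The left side
of~\eqref{eq:c} thus exceeds
\begin{align*}
0.5888+0.6137\cdot0.6702&>1&&\text{for $k=3$ and $c=1.504$,}\\
0.6699+0.4451\cdot0.7429&>1&&\text{for $k=4$ and $c=1.591$.}
\end{align*}
This proves Theorem~\ref{thm:popular}.\qed

\section{Open Problems}
Our algorithm stores the solutions it lists. Thurley's theorem makes no claim
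about space, but his search tree can be traversed in polynomial space, apart
from the needs of the SAT subroutine. Can the bound of Theorem~\ref{thm:main}
be reached in polynomial space by an equally short argument?

Secondly, Lemma~\ref{lem:few} looks inside PPSZ, whereas Thurley's reduction
accepts any $k$-SAT algorithm. Is there a comparably simple reduction that
turns an arbitrary $k$-SAT algorithm with running time $b^n$ into one that
lists $N$ solutions in time $(b^n+N)\,\poly(n)$?

\begin{thebibliography}{KPSXZ26}

\bibitem[CGMW26]{CGMW26}
K.~Clinch, S.~Gaspers, S.~Mackenzie, and Q.~Wang,
\emph{Faster exponential-time approximate counting via bounded
self-reductions}, arXiv:2607.06393, 2026.

\bibitem[Cla26]{Cla26}
Claude (Anthropic), \emph{A $2^{o(n)}$ time algorithm for 3-SAT}, preprint,
October 2026.

\bibitem[Har60]{Har60}
T.~E. Harris, \emph{A lower bound for the critical probability in a certain
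percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem[Her14]{Her14}
T.~Hertli, \emph{3-SAT faster and simpler---Unique-SAT bounds for PPSZ hold in
general}, SIAM J. Comput. \textbf{43} (2014), 718--729; arXiv:1103.2165.

\bibitem[HMS11]{HMS11}
T.~Hertli, R.~A. Moser, and D.~Scheder, \emph{Improving PPSZ for 3-SAT using
critical variables}, STACS 2011; arXiv:1009.4830.

\bibitem[KPSXZ26]{KPSXZ26}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi, \emph{After ETH:
Foundations of subexponential parameterized algorithms}, arXiv:2612.03668, 2026.

\bibitem[Maj26]{Maj26}
R.~Majdoddin, \emph{Lowered crossover points of Anthropic's subexponential
3-SAT algorithm}, arXiv:2610.41622, 2026.

\bibitem[MP26]{MP26}
N.~Mazor and R.~Pass, \emph{Counting from geographic information retrieval: An
elementary refutation of ETH}, ECCC TR26-347, 2026.

\bibitem[Ope26]{Ope26}
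OpenAI, \emph{The Exponential Time Hypothesis is false}, preprint, October 2026.

\bibitem[PPSZ05]{PPSZ05}
R.~Paturi, P.~Pudl\'ak, M.~E. Saks, and F.~Zane, \emph{An improved
exponential-time algorithm for $k$-SAT}, J. ACM \textbf{52} (2005), 337--364.

\bibitem[SS17]{SS17}
D.~Scheder and J.~P. Steinberger, \emph{PPSZ for general $k$-SAT---making
Hertli's analysis simpler and 3-SAT faster}, CCC 2017, LIPIcs 79, 9:1--9:15.

\bibitem[SW13]{SW13}
M.~Schmitt and R.~Wanka, \emph{Exploiting independent subformulas: A faster
approximation scheme for $\#k$-SAT}, Inform. Process. Lett. \textbf{113}
(2013), 337--344.

\bibitem[Thu12]{Thu12}
M.~Thurley, \emph{An approximation algorithm for $\#k$-SAT}, STACS 2012,
78--87; arXiv:1107.2001.

\end{thebibliography}
\end{document}
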